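\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\newcommand{\R}{\mathbb{R}}
\newcommand{\QED}{\hfill$\square$}
\newcommand{\heading}[1]{\begin{center}#1\end{center}\nopagebreak}

\begin{document}
\title{{\bf On invariant measures for generalized Chaplygin systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Short title: {\em Invariant measures by scaling}\\
2020 MS Classification: 37J60, 70F25, 37C40

\heading{{\it Abstract}}

A theorem of Cantrijn, Cort\'es, de Le\'on and Mart\'{\i}n de Diego states that
the reduced dynamics of a generalized Chaplygin system without potential
preserves a volume form if and only if a certain 1-form on the shape space is
exact, and that exactness remains sufficient when a potential is added. A short
proof is given, in which the velocities are multiplied by a factor that tends to
zero. The divergence of the dynamics is never calculated, and the invariant
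density is not differentiated with respect to the velocities. As a consequence,
the criterion extends to densities that are merely continuous.

\heading{1. {\it Introduction}}

Mechanical systems with linear nonholonomic constraints conserve energy, but in
general they are not Hamiltonian and need not preserve any volume in phase space.
Whether a given system does so matters for its integrability, since an invariant
volume can take the place of one first integral in the integration by quadratures
(see e.g.\ \cite{Koz1}). Conditions in local coordinates for the existence of such
a volume go back to Blackall \cite{Bl}.

This note concerns generalized Chaplygin systems, whose constraints are given by a
principal connection on a bundle $Q\to M=Q/G$ and whose dynamics reduces to $TM$.
Koiller \cite{Ko} asked whether the reduced dynamics always has an invariant
measure. Building on work of Stanchenko \cite{St}, Cantrijn, Cort\'es, de Le\'on
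and Mart\'{\i}n de Diego attached to each such system a 1-form $\beta$ on $M$. They
proved that exactness of $\beta$ is sufficient for the existence of an invariant
volume form, and also necessary if there is no potential (\cite{CCLM}, Theorem
7.5). From this they deduced a negative answer to Koiller's question.

The theorem has since been proved in several settings. Fedorov,
Garc\'{\i}a-Naranjo and Marrero \cite{FGM} obtain it from the unimodularity of
linear almost Poisson structures. For densities that do not depend on the
velocities there are Grabowski's treatment by modular classes \cite{Gr}, an
intrinsic proof by Garc\'{\i}a-Naranjo and Marrero \cite{GNM}, and a coordinate
proof by Garc\'{\i}a-Naranjo (\cite{GN}, Section 2.1), which is the shortest we
know for that case. Each of these proofs works out the divergence of the dynamics
explicitly, and finds that it is linear in the velocities and independent of the
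potential. To reach arbitrary densities, \cite{CCLM} and \cite{FGM} add a second
calculation: Liouville's equation is differentiated along the fibres, and the
resulting terms are examined on the zero section.

We show that neither calculation is needed. Both can be replaced by the same
operation, which is to apply the dilation $v\mapsto\lambda v$ and let
$\lambda\to0$. Applied to the almost symplectic form of the system, it shows that
the change of volume along a motion is given by the line integral of $\beta$, and
so depends only on the path. Applied to a motion, it slows the motion down to rest
without changing the path, and this exhibits a primitive of $\beta$.

Some of the ingredients have precedents. The primitive that we obtain is the one
found in \cite{CCLM}. The use of homogeneity in this subject goes back at least to
Kozlov \cite{Koz2}, who showed that a homogeneous quadratic vector field on $\R^n$
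with a positive $C^1$ invariant density is divergence free. The standard fact that
a smooth dilation-invariant function is constant on the fibres is used in
\cite{Gr}. We apply the analogous fact to a 1-form $\eta$ which is, up to a
constant factor, the Lee form (or codifferential) of the almost symplectic form.
That this codifferential is basic was already shown by Hochgerner \cite{Ho} in his
study of Hamiltonization. Our contribution is the way in which these ideas combine
into a proof of the full theorem. None of the results just quoted is assumed.

Section 2 describes the reduced system and its behaviour under dilations. The
proof of the criterion (Theorem 3.1) occupies Section 3.1, and continuous densities
are treated in Section 3.2. In Section 4 we recover the explicit formula for
$\beta$, which is needed only for applications, and use it on a family of
examples. For completeness, the well-known reduced equation is derived in an
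Appendix.

All objects are smooth unless we say otherwise. Vector fields need not be complete,
and invariance always refers to their local flows.

\heading{2. {\it Generalized Chaplygin systems}}

2.1. {\it The reduced dynamics}

Let $\pi:Q\to M=Q/G$ be a principal bundle, with $n=\dim M$, and let $\gamma$ be a
principal connection with horizontal distribution ${\cal D}$ and curvature $\Omega$.
Thus $\Omega=d\gamma$ on horizontal vectors. A {\bf generalized Chaplygin system} of
mechanical type has the constraint $\dot q\in{\cal D}$ and a Lagrangian
$L=\frac12g-V$, where the Riemannian metric $g$ and the potential $V$ are
$G$-invariant. The potential descends to a function $\tilde V$ on $M$, and we define
two tensor fields on $M$ by
\[
\tilde g(u,w)=g(u^h,w^h)\,,\qquad
\tilde K(v,u,w)=g\big(v^h,(\Omega(u^h,w^h))_Q\big)\,.
\]
Here $\xi_Q$ is the infinitesimal generator of $\xi\in\mathfrak g$. The horizontal
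lifts are taken at a common point of the fibre, and by $G$-invariance the choice of
that point is irrelevant.

Let $\tau:TM\to M$ be the projection and $s:M\to TM$ the zero section. For $v\in TM$
and $W,W'\in T_v(TM)$, put
\begin{equation}\label{forms}
\theta(W)=\tilde g(v,\tau_*W)\,,\qquad
\Xi(W,W')=\tilde K(v,\tau_*W,\tau_*W')\,,\qquad
\omega=-d\theta-\Xi\,,
\end{equation}
and let $E(v)=\frac12\tilde g(v,v)+\tilde V(\tau(v))$. In bundle coordinates
$(q^i,v^i)$,
\begin{equation}\label{local}
\omega=\sum_{i,j}\tilde g_{ij}\,dq^i\wedge dv^j
+\big(\text{terms in $dq^i\wedge dq^j$ with coefficients linear in $v$}\big)\,.
\end{equation}
Hence $\omega$ is nondegenerate, and $\omega^n$ is a volume form on $TM$. The
{\bf reduced dynamics} is the vector field $\bar X$ determined by
\begin{equation}\label{red}
i_{\bar X}\omega=dE
\end{equation}
(see the Appendix). Evaluating (\ref{red}) on the vectors $\partial/\partial v^j$
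gives $\tau_*\bar X_v=v$. The integral curves of $\bar X$ are therefore the
velocities $\dot c$ of curves $c$ in $M$, which we call {\bf trajectories}.

As in \cite{CCLM}, a function $h$ on $TM$ and a 1-form $\beta$ on $M$ are defined by
\begin{equation}\label{beta}
h\,\omega^n=n\,i_{\bar X}d\Xi\wedge\omega^{n-1}\,,\qquad
\tau^*\beta=S^*dh:=\sum_i\frac{\partial h}{\partial v^i}\,dq^i\,.
\end{equation}
The existence of such a $\beta$ will be part of what we prove.

2.2. {\it Dilations}

Let $\delta_\lambda:TM\to TM$ be the map $v\mapsto\lambda v$. It is smooth in
$(\lambda,v)$, it is a diffeomorphism for $\lambda>0$, and $\delta_0=s\circ\tau$.
Since $\tau\circ\delta_\lambda=\tau$, and since $v$ enters (\ref{forms}) linearly,
\begin{equation}\label{hom}
\delta_\lambda^*\Xi=\lambda\,\Xi\,,\qquad\delta_\lambda^*\omega=\lambda\,\omega\,.
\end{equation}
If $V=0$, we also have $\delta_\lambda^*E=\lambda^2E$, and pulling back (\ref{red})
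gives $\delta_\lambda^*\bar X=\lambda\bar X$ for $\lambda>0$. This expresses a
familiar fact: {\it in the absence of a potential, if $c(t)$ is a trajectory, then
so is $c(\lambda t)$.}

\heading{3. {\it The existence of an invariant measure}}

3.1. {\it The criterion}

{\bf The 1-form.} The expression defining $h$ makes sense with any vector field $W$
in place of $\bar X$. It thus determines a 1-form $\eta$ on $TM$, which does not
involve the potential:
\[
\eta(W)\,\omega^n=n\,i_Wd\Xi\wedge\omega^{n-1}\,.
\]
This equation is unchanged when $\Xi$ and $\omega$ are both multiplied by
$\lambda>0$. By (\ref{hom}), therefore, $\eta=\delta_\lambda^*\eta$. Letting
$\lambda\to0$, we get $\eta=\delta_0^*\eta=\tau^*(s^*\eta)$. Put $\beta=s^*\eta$.
Then
\begin{equation}\label{linear}
h(v)=\eta(\bar X_v)=\beta(\tau_*\bar X_v)=\beta(v)\,,
\end{equation}
so that $\beta$ is indeed the 1-form required in (\ref{beta}).

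{\bf The transport of volume.} By Cartan's formula and (\ref{red}),
${\cal L}_{\bar X}\omega=i_{\bar X}d\omega=-i_{\bar X}d\Xi$. Hence
${\cal L}_{\bar X}\omega^n=-h\,\omega^n$, and the flow $\varphi_t$ of $\bar X$
satisfies
$\varphi_t^*\omega^n=\exp\big(-\int_0^th\circ\varphi_r\,dr\big)\,\omega^n$. In view
of (\ref{linear}), a form $k\,\omega^n$ is invariant if and only if
\begin{equation}\label{transport}
k(\dot c(T))=k(\dot c(0))\,\exp\int_c\beta
\qquad\text{for every trajectory } c:[0,T]\to M\,.
\end{equation}

{\bf Sufficiency.} If $\beta=df$, then $k=e^{f\circ\tau}$ satisfies
(\ref{transport}), whatever the potential.

{\bf Necessity.} Let $V=0$, and suppose that there is an invariant volume form. Write
it as $k\,\omega^n$, with $k$ nowhere zero. Given a trajectory $c:[0,T]\to M$, apply
(\ref{transport}) to the trajectory $c(\lambda t)$, $0\le t\le T/\lambda$. A line
integral does not depend on the parametrization, so
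\[
k(\lambda\dot c(T))=k(\lambda\dot c(0))\,\exp\int_c\beta\,.
\]
Letting $\lambda\to0$ and writing $k_0=k\circ s$, we get
\begin{equation}\label{rest}
k_0(c(T))=k_0(c(0))\,\exp\int_c\beta\,.
\end{equation}
Thus $\beta$ and $d\ln|k_0|$ have the same integral along every arc of every
trajectory. Since each tangent vector to $M$ is the initial velocity of a
trajectory, $\beta=d\ln|k_0|$.

This completes the proof of the theorem of Cantrijn, Cort\'es, de Le\'on and
Mart\'{\i}n de Diego.

{\sc Theorem 3.1.} (\cite{CCLM}, Theorem 7.5) {\it Consider a generalized Chaplygin
system with Lagrangian $L=\frac12g-V$, and let $\beta$ be the 1-form on $M$ given by
(\ref{beta}).
\begin{enumerate}
\item If $V=0$, then $\bar X$ preserves a volume form on $TM$ if and only if $\beta$
is exact.
\item If $\beta=df$, then $\bar X$ preserves the volume form
$e^{f\circ\tau}\omega^n$ for every $G$-invariant potential $V$.
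\end{enumerate}}

{\sc Remark 3.2.} The only property of $\Xi$ used in Section 3.1 is its homogeneity.
In particular, we needed neither the accelerations of the reduced system nor a
formula for $\beta$ in terms of the curvature.

3.2. {\it Continuous densities}

The passage from (\ref{transport}) to (\ref{rest}) uses only the continuity of $k$.
The same argument therefore gives a stronger form of the necessity statement.

{\sc Corollary 3.3.} {\it Let $V=0$ and let $M$ be connected. Suppose that $\bar X$
preserves a measure $k\,|\omega^n|$, where $k\ge0$ is continuous and does not vanish
identically on the zero section. Then $k_0=k\circ s$ is smooth and positive, and
$\beta=d\ln k_0$.}

{\it Proof.} Two continuous densities that define the same measure coincide. So
(\ref{transport}) holds, and with it (\ref{rest}). Fix $x\in M$. As $\bar X$ vanishes
on the zero section, the map ${\rm Exp}_x(v)=\tau(\varphi_1(v))$ is defined for small
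$v\in T_xM$. By Section 2.2 we have ${\rm Exp}_x(\lambda v)=\tau(\varphi_\lambda(v))$
for small $\lambda>0$. Its differential at $0$ is thus the identity, and it is a
diffeomorphism near $0$. Now (\ref{rest}) reads
\[
k_0({\rm Exp}_x(v))=k_0(x)\,\exp\int_0^1h(\varphi_t(v))\,dt\,.
\]
Hence $k_0$ is smooth near $x$, and it vanishes there either identically or nowhere.
By connectedness $k_0>0$ on $M$, and we conclude as in Section 3.1. \QED

\heading{4. {\it Examples}}

4.1. {\it The explicit form of $\beta$}

To apply Theorem 3.1 to a particular system, one has to evaluate $\beta$. Since
$\beta=s^*\eta$, this can be done on the zero section.

{\sc Proposition 4.1.} {\it If $e_1,\dots,e_n$ is a $\tilde g$-orthonormal basis of
$T_xM$, then}
\[
\beta(u)=\sum_i\tilde K(e_i,u,e_i)\,,\qquad u\in T_xM\,.
\]

{\it Proof.} Choose coordinates with $\partial/\partial q^i=e_i$ at $x$. At the point
$s(x)$, formulas (\ref{forms}) and (\ref{local}) give
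\[
\omega=\sum_idq^i\wedge dv^i\,,\qquad
i_{s_*u}d\Xi=\sum_{i,j}\tilde K(e_j,u,e_i)\,dq^i\wedge dv^j\,.
\]
There $n\,dq^i\wedge dv^j\wedge\omega^{n-1}$ equals $\omega^n$ if $i=j$, and $0$
otherwise. \QED

This agrees with the expression $\beta=\sum_{i,j}(B^i_{ji}+B^i_{ij})\,dq^j$ of
\cite{CCLM}, where $\tilde g(B(v,u),w)=\tilde K(v,u,w)$. Indeed, the first of the two
traces vanishes because $\tilde K$ is skew-symmetric in its last two arguments.

4.2. {\it A family of nonholonomic particles}

Take $Q=\R^3$ with the Euclidean metric and $V=0$. Let $G=\R$ act by translations in
$z$, and let $\gamma=dz-a(x,y)\,dx$. Writing $a_y=\partial a/\partial y$, we have
\[
\Omega=a_y\,dx\wedge dy\,,\qquad\tilde g=(1+a^2)\,dx^2+dy^2\,,\qquad
\tilde K=a\,a_y\,dx\otimes(dx\wedge dy)\,,
\]
and Proposition 4.1 yields
\[
\beta=-\frac{a\,a_y}{1+a^2}\,dy\,.
\]
For $a=y$, the classical nonholonomic particle, $\beta$ is exact. For $a=xy$, the
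counterexample to Koiller's question given in \cite{CCLM}, it is not closed. By
Corollary 3.3, every continuous invariant density of that system vanishes on the
whole zero section.

In the latter example the curvature vanishes on the plane $x=0$, and the authors of
\cite{CCLM} invite the reader to find one for which
${\cal D}+[{\cal D},{\cal D}]=T\R^3$ everywhere. The choice $a=x+y$ will do: here
$\Omega=dx\wedge dy$, while $\beta=-(x+y)(1+(x+y)^2)^{-1}dy$ is not closed.

\heading{{\it Appendix: The reduced equation}}

We check that (\ref{red}) describes the reduction of the constrained system. This is
well known \cite{St,CCLM}, and it is the starting point, in one form or another, of
all the proofs for Chaplygin systems discussed in Section 1. The derivation below
follows the ideas of Bates and \'Sniatycki \cite{BaSn} and of Ehlers, Koiller,
Montgomery and Rios \cite{EKMR}. By d'Alembert's principle, a curve $q(t)$ tangent to
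${\cal D}$ is a motion of the system when its Euler--Lagrange covector
$[L]=\frac{d}{dt}\frac{\partial L}{\partial\dot q}-\frac{\partial L}{\partial q}$
annihilates ${\cal D}$.

{\sc Proposition A.1.} {\it A curve $q(t)$ tangent to ${\cal D}$ is a motion if and
only if $\pi_*\dot q(t)$ is an integral curve of the vector field $\bar X$ defined by
(\ref{red}).}

{\it Proof.} Let $\sigma:{\cal D}\to Q$ be the bundle projection, let
$\rho=\pi_*|_{\cal D}:{\cal D}\to TM$, and put
${\cal U}=\ker\sigma^*\gamma\subset T{\cal D}$. The map $(\sigma,\rho)$ identifies
${\cal D}$ with $Q\times_MTM$, and ${\cal U}$ then consists of the pairs
$((\tau_*Z)^h,Z)$ with $Z$ tangent to $TM$. So $\sigma_*$ and $\rho_*$ map the fibres
of ${\cal U}$ onto those of ${\cal D}$ and of $T(TM)$, respectively.

Write $p=\partial L/\partial\dot q$, and pull back to ${\cal D}$ the forms
$\theta_L=p\cdot dq$ and $\omega_L=-d\theta_L$ and the energy $E_L=p\cdot\dot q-L$.
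The curve $u(t)=\dot q(t)$ in ${\cal D}$ is tangent to ${\cal U}$, and along it
\[
dE_L-i_{\dot u}\omega_L
=\Big(\dot q\cdot dp-\frac{\partial L}{\partial q}\cdot dq\Big)
-(\dot q\cdot dp-\dot p\cdot dq)=\sigma^*[L]\,.
\]
Thus $q(t)$ is a motion if and only if $i_{\dot u}\omega_L=dE_L$ on ${\cal U}$.

Define $J:{\cal D}\to\mathfrak g^*$ by $\langle J(u),\xi\rangle=g(u,\xi_Q)$. For
$W\in T_u{\cal D}$ we have $\theta_L(W)=g(u,\sigma_*W)$. Splitting $\sigma_*W$ into
its horizontal and vertical parts gives
\[
\theta_L=\rho^*\theta+\langle J,\sigma^*\gamma\rangle\,.
\]
Apply $-d$ and restrict to ${\cal U}$. The term containing $dJ$ disappears, since
$\sigma^*\gamma$ vanishes there, and we are left with
\[
\omega_L=-\rho^*d\theta-\langle J,\sigma^*\Omega\rangle=\rho^*\omega
\qquad\text{on }{\cal U}\,.
\]
As $E_L=\rho^*E$, the condition for a motion becomes $i_{\rho_*\dot u}\,\omega=dE$,
that is, $\rho_*\dot u=\bar X_{\rho(u)}$. \QED

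\end{document}
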